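\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,esint}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calU}{\mathcal U}
\newcommand{\calE}{\mathcal E}
\newcommand{\calT}{\mathcal T}
\newcommand{\bB}{\mathbb B}
\title{A blow up criterion for compressible ideal magnetohydrodynamic flows in terms of the velocity gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study smooth solutions of the three-dimensional compressible ideal magnetohydrodynamic equations away from vacuum, with variable entropy and a general pressure law. Their Sobolev norms are bounded a priori in terms of the initial data and the $L^q_tL^\infty_x$ norm of the velocity gradient, for any $q>1$. In particular, the velocity gradient must blow up at the first singular time. Nothing is assumed about the evolution of the density, the entropy or the magnetic field, and the field is allowed to vanish. The proof combines averaging along magnetic field lines with a Campanato iteration in Lagrangian coordinates.
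\end{abstract}

\section{Introduction}

This paper concerns the compressible ideal magnetohydrodynamic (MHD) equations:
\begin{equation}\label{eq:MHD}
\begin{aligned}
&D_t\rho+\rho\divg u=0,\\
&\rho D_tu+\nabla p=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&D_tB=B\cdot\nabla u-(\divg u)B,\\
&D_tS=0,\qquad\divg B=0.
\end{aligned}
\end{equation}
They are posed on $\mathbb R^3$ or $\mathbb T^3$. The unknown $U=(\rho,u,B,S)$ consists of the density, velocity, magnetic field and entropy, and $D_t=\partial_t+u\cdot\nabla$. The pressure $p=p(\rho,S)$ is a given smooth function on $(0,\infty)\times\mathbb R$ with $p_\rho>0$.

Fix a constant state $U_\infty$ with positive density and an integer $m\geq3$. By an $H^m$ solution on $[0,T)$ we mean a solution with
\[
U-U_\infty\in C([0,T);H^m)\cap C^1([0,T);H^{m-1}),\qquad\inf\rho(0)>0.
\]
System (\ref{eq:MHD}) is symmetrizable hyperbolic. By \cite{Kato,Majda}, an $H^m$ solution exists and is unique for a time depending only on $\Vert U(0)-U_\infty\Vert_{H^m}$ and $\inf\rho(0)$. It continues past a finite time $T$ if its values stay in a compact subset of $\{\rho>0\}$ and
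\begin{equation}\label{eq:Majda}
\int_0^T\Vert(\nabla\rho,\nabla u,\nabla B,\nabla S)\Vert_{L^\infty}\,dt<\infty.
\end{equation}
This principle does not distinguish between the unknowns. It leaves open whether a current sheet or a density front can form in finite time while the fluid is strained and rotated at a bounded rate.

We recall what is known about criteria with fewer unknowns. For the incompressible Euler equations, Beale, Kato and Majda \cite{BKM} show that the vorticity controls blow up. With variable density, Bae, Lee and Shin \cite{BLS} give a criterion involving only $\nabla u$. For viscous and resistive MHD, the magnetic field can be removed from the criterion by parabolic estimates; see \cite{HX,CMZ} for incompressible flows and \cite{HL,Zhong} for compressible ones.

For ideal MHD less is available. In the incompressible case, the criterion of Caflisch, Klapper and Steele \cite{CKS} requires both $\curl u$ and $\curl B$ in $L^1_tL^\infty_x$. The result closest to ours is due to Cobb and Fanelli \cite{CF}, who prove continuation of incompressible flows under $\nabla^2u\in L^1_tL^\infty_x$. The second derivative enters because the equation for $\nabla B$ contains $\nabla^2u$. Singularities do occur. An, Chen and Yin \cite{ACY} study shock formation for (\ref{eq:MHD}), and Dai and Yang \cite{DY} construct smooth incompressible flows whose current and vorticity blow up.

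To our knowledge, no criterion in terms of $\nabla u$ alone has been obtained for (\ref{eq:MHD}). We prove one here, and thereby exclude the scenario described above.

The difficulty is as follows. A bound on $\nabla u$ controls $\rho^{\pm1}$, $B$ and $\nabla S$ by transport, but the transport equations for $\nabla\rho$ and $\nabla B$ lose a derivative. These gradients have to come from the momentum equation. If $B=0$, that equation expresses $\nabla p$ as a time derivative. If $B\neq0$, it gives only the combination $\curl B\times B-\nabla p$, and the corresponding static problem is not elliptic. Indeed, the Alfv\'en and slow speeds vanish for wave vectors orthogonal to $B$, and for all wave vectors at the zeros of $B$.

\subsection{Main results}

Our main result is an a priori estimate.

\begin{theorem}\label{thm:main}
Let $1<q<\infty$ and $T<\infty$. Suppose that $U$ is an $H^m$ solution of (\ref{eq:MHD}) on $[0,T)$ with
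\[
\inf\rho(0)\geq c_*>0,\qquad\Vert U(0)-U_\infty\Vert_{H^m}\leq E_*,
\]
and that
\begin{equation}\label{eq:hyp}
\left(\int_0^T\Vert\nabla u(t)\Vert_{L^\infty}^q\,dt\right)^{1/q}\leq A_*.
\end{equation}
Then
\[
\sup_{t\in[0,T)}\Big(\Vert U(t)-U_\infty\Vert_{H^m}+\Vert\rho(t)^{-1}\Vert_{L^\infty}\Big)\leq C(T,q,m,c_*,E_*,A_*),
\]
where the constant also depends on $U_\infty$ and the pressure law.
\end{theorem}
Together with local existence, this gives the blow up criterion.

\begin{corollary}\label{cor:buc}
If the maximal existence time $T$ of an $H^m$ solution is finite, then
\[
\int_0^T\Vert\nabla u(t)\Vert_{L^\infty}^q\,dt=\infty\qquad\text{for every }q>1.
\]
In particular, $\limsup_{t\to T}(T-t)^\beta\Vert\nabla u(t)\Vert_{L^\infty}=\infty$ for every $\beta<1$.
\end{corollary}
\textbf{Remark. }There is no restriction on the size of the data, on the zeros of $B$ or on the geometry of the field lines. Periodic flows depending on one or two space variables are included.\\[2mm]
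\textbf{Remark. }The criterion is false for $q<1$. Take $p=\rho^3/3$, $B=0$, $S=0$ and a periodic plane wave in the $x^1$ direction. Then $u^1\pm\rho$ solve the Burgers equation, and $\Vert\nabla u\Vert_{L^\infty}$ blows up like $(T-t)^{-1}$. Our proof does not cover the endpoint $q=1$.\\[2mm]
Let us describe the proof. The flows of $u$ and $B/\rho$ commute and define a map $X(t,s,y)$, where $s$ is a parameter along the field lines. Near a given time, (\ref{eq:hyp}) keeps $F=\nabla_yX$ close to the identity and controls $F_t$. The quantity to be estimated is essentially $F_s$. We test it against functions of $t$ which oscillate at a scale $h$, and we use two facts. First, the average of $F_s$ over an $s$-interval of length $h$ is controlled by $F_t$. Second, by the vorticity equation, the pull back of the current differs from its average by a controlled amount. These facts lead to a div-curl system for $X_s$, which gives a local $L^\nu$ estimate for a large finite $\nu$, uniformly near the zeros of $B$. From it we obtain pointwise bounds for the tested density gradient and Lorentz force. A Campanato iteration \cite{Giaq}, in which $F$ is divided by its mean on each ball, then bounds the tested $\nabla B$ by $\log\calE$, where $\calE$ is the $H^m$ energy.

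There are about $\log\calE$ relevant time scales, so summation gives $(\log\calE)^2$, which does not prevent blow up. Zhang \cite{Zhang} removed a squared logarithm from a Beale--Kato--Majda argument for low Mach number MHD by integrating by parts in spacetime. We use this device on the div-curl system in section \ref{sec:high}. It shows that only $\log\log\calE$ of the time scales carry a logarithm, and Osgood's lemma then applies.

\section{Preliminaries}

Periodic functions are regarded as functions on $\mathbb R^3$. We write
\[
(\nabla v)_{ij}=\partial_jv_i,\qquad\Curl v=\nabla v-(\nabla v)^T,\qquad\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi.
\]
The axial vector of a skew matrix $\Xi$ is the vector $\mu$ with $\Xi\xi=\mu\times\xi$. That of $\Curl v$ is $\curl v$. Matrices carry the operator norm, and the subscripts $t,s$ denote derivatives. We fix the exponents
\[
\gamma=1-\frac1q,\qquad\kappa=\frac\gamma2,\qquad\delta=\frac\gamma8,\qquad\nu=\frac3\delta.
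\]

\subsection{Lagrangian formulation}\label{sec:lag}

Let $U$ be a bounded $C^1$ solution on $[t_*,1]\times\mathbb R^3$, $t_*\leq0$, with $\nabla U$ bounded and H\"older continuous. Put $b=B/\rho$ and $a(t)=\Vert\nabla u(t)\Vert_{L^\infty}$, and let $\rho_0,b_0,S_0$ be the values of $\rho,b,S$ at time $t_*$. Let $Y(t,y)$ be the flow of $u$ with $Y(t_*,y)=y$, and let $\Phi^s$ be the flow of $b_0$. For $(t,s)\in[0,1]^2$ define
\[
X(t,s,y)=Y(t,\Phi^s(y)),\qquad F=\nabla X,\qquad(R,V,W,\sigma,P)=(\rho,u,B,S,p)(t,X).
\]
For functions of $(t,s,y)$, the gradient is taken in $y$. Note that $V=X_t$ and $\sigma=S_0\circ\Phi^s$. The pull backs of the current and of the vorticity are
\[
J=F^T\nabla W-(\nabla W)^TF,\qquad\Omega=F^TF_t-F_t^TF.
\]
The following identities belong to the classical Lagrangian description of MHD; compare \cite{Newc}.

\begin{lemma}
We have
\begin{gather}
R\det F=\rho_0,\qquad X_s=Fb_0=W/R,\qquad(R,W)_s=b_0\cdot\nabla(R,W),\label{eq:kin}\\
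\nabla W=RF_s+X_s\otimes\nabla R,\qquad J=R(F^TF_s-F_s^TF)+(F^TX_s)\wedge\nabla R,\label{eq:J}\\
Jb_0=R^{-1}F^T\big(B\cdot\nabla B-\tfrac12\nabla|B|^2\big)(t,X)=F^TV_t+R^{-1}\nabla P,\label{eq:mom}\\
Jb_0=2F^TW_s-(F^TW)_s-|X_s|^2\nabla R.\label{eq:Lor}
\end{gather}
Moreover, in the sense of distributions,
\begin{equation}\label{eq:vort}
J_s=\Curl(Jb_0)=\Omega_t+\Gamma,\qquad\Gamma:=R^{-2}p_S(R,\sigma)\,\nabla R\wedge\nabla\sigma.
\end{equation}
\end{lemma}
\textit{Proof: }The continuity equation and $D_tb=b\cdot\nabla u$ give $\rho(t,Y)\det\nabla Y=\rho_0$ and $b(t,Y)=(\nabla Y)b_0$. The flow $\Phi^s$ preserves the vector field $b_0$. It also preserves the measure $\rho_0\,dy$, since $\divg(\rho_0b_0)=0$. This proves (\ref{eq:kin}), and (\ref{eq:J}) follows by differentiating $W=RX_s$.

By (\ref{eq:kin}), $Jb_0=F^TW_s-(\nabla W)^TX_s$. The chain rule and the momentum equation turn this into (\ref{eq:mom}). Inserting $(\nabla W)^TX_s=F_s^TW+|X_s|^2\nabla R$ gives (\ref{eq:Lor}).

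For $C^1$ functions, $\Curl(f\nabla g)=\nabla g\wedge\nabla f$ in distributions. Thus $J=\Curl(F^TW)$, $\Omega=\Curl(F^TV)$ and $\Gamma=\Curl(R^{-1}\nabla P)$. We obtain (\ref{eq:vort}) by applying $\Curl$ to (\ref{eq:mom}) and to
\[
(F^TW)_s=Jb_0+\nabla(X_s\cdot W),\qquad(F^TV)_t=F^TV_t+\tfrac12\nabla|V|^2.\qquad\Box
\]

Everywhere except in section \ref{sec:fin}, we work under the following assumptions, with $K\geq1$, $0<\epsilon\leq1$ and $N\geq3$:
\begin{gather}
K^{-1}\leq\rho\leq K,\qquad|b|+|S|\leq K,\label{eq:A1}\\
|\nabla\rho_0|+|\nabla b_0|+|\nabla S_0|\leq\epsilon,\qquad|\nabla Y-\Id|\leq\epsilon,\qquad\Vert a\Vert_{L^q(0,1)}\leq\epsilon,\label{eq:A2}\\
\sup_{s\in[0,1]}\Vert(F,F_t,F_s,\nabla R,\nabla W)\Vert_{C^{1/3}([0,1]\times\mathbb R^3)}\leq e^N.\label{eq:A3}
\end{gather}
Constants $C$ depend only on $K$, $q$ and the pressure law. In particular, they do not depend on $\epsilon$ or $N$. We take $\epsilon\leq\epsilon_0$, where $\epsilon_0>0$ depends on the same quantities as $C$ and will be decreased finitely many times.

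Since $|\nabla\Phi^s-\Id|\leq C\epsilon$ and $F_t=(\nabla u)(t,X)F$, we have
\begin{equation}\label{eq:basic}
\begin{gathered}
|F-\Id|+|R-\rho_0|+|\sigma-S_0|+|\nabla\sigma|\leq C\epsilon,\\
|F_t|+|R_t|+|\Omega|\leq Ca,\qquad|X_{st}|+|W_t|\leq Ca|b_0|.
\end{gathered}
\end{equation}
We may assume $|F-\Id|\leq\frac12$.

\subsection{A weak norm and a product estimate}

The letter $I$ denotes a dyadic subinterval of $[0,1]$, and $h=|I|$. Define
\[
w(I)=1+\max_{I'\supset I}\fint_{I'}a\,dt,
\]
where $I'$ ranges over dyadic intervals. Then $w$ increases as $I$ shrinks, and
\begin{equation}\label{eq:w}
w(I)\leq2h^{-1/q},\qquad2^{-n}\sum_{I'\subset I,\ |I'|=2^{-n}h}w(I')\leq(n+1)w(I).
\end{equation}
The first bound is H\"older's inequality. For the second, average over $I'$ the inequality $w(I')\leq w(I)+\sum_{I'\subset I''\subsetneq I}\fint_{I''}a$.

For a ball $\bB$ put $\Vert f\Vert_{k,\bB}=(\fint_\bB|f|^k)^{1/k}$, and let
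\[
\Vert f\Vert_\calU=\sup\big\{\Vert f\Vert_{\nu,\bB(y,r)}:\ y\in\mathbb R^3,\ r>0,\ r\geq|b_0(y)|\big\}.
\]
Below, $\Vert\cdot\Vert_E$ is any of the norms $\Vert\cdot\Vert_{L^\infty}$, $\Vert\cdot\Vert_{2,\bB}$, $\Vert\cdot\Vert_\calU$ in the variable $y$. Each is dominated by the $L^\infty$ norm.

\begin{definition}
An atom on $I$ is a Lipschitz function $\psi:\mathbb R\to\mathbb R$ supported in $I$, with $|\psi'|\leq h^{-2}$, and with $\int\psi=0$ unless $I=[0,1]$. For a bounded continuous function $f(t,s,y)$ we set
\[
f_\psi(s,y)=\int\psi(t)f(t,s,y)\,dt,\qquad[f]_E=\sup\frac{\Vert f_\psi(s)\Vert_E}{w(I)},
\]
where the supremum is over $s\in[0,1]$, all $I$ and all atoms $\psi$ on $I$. We write $f=O_E(\Lambda)$ if $[f]_E\leq C\Lambda$. We write $[f]_\infty$ when $E=L^\infty$, and $[f]$ when $f$ does not depend on $y$.
\end{definition}
For bounded $a$, this is a norm of type $B^0_{\infty,\infty}$ in time. Since $|\psi|\leq h^{-1}$, the definition gives
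\begin{align}
|f|\leq1+a\quad&\Longrightarrow\quad|f_\psi|\leq w(I),\quad|(f_t)_\psi|\leq h^{-1}w(I),\label{eq:el1}\\
|f|\leq1,\ |f_t|\leq a\quad&\Longrightarrow\quad|f_\psi|\leq h\,w(I).\label{eq:el2}
\end{align}
Here $(f_t)_\psi$ means $-\int\psi'f\,dt$.

Fix a nonnegative $\phi\in C_c^\infty(0,1)$ of integral one, and let $\phi_I$ be its rescaled copy on $I$, also of integral one. If $[0,1]=I_0\supset\dots\supset I_n$ and $|I_j|=2^{-j}$, then $\phi_{I_0}$ and $\phi_{I_{j+1}}-\phi_{I_j}$ are bounded multiples of atoms on $I_0$ and $I_j$. Therefore
\begin{equation}\label{eq:tele}
\Vert f_{\phi_{I_n}}\Vert_E\leq C[f]_E\sum_{j=0}^nw(I_j).
\end{equation}

Let $\Vert g\Vert_\kappa=\sup_{s,y}\Vert g(\cdot,s,y)\Vert_{C^\kappa[0,1]}$. When we work on a ball, $y$ is restricted to that ball. If $|g_t|\leq a$, then $|g(t)-g(t')|\leq\epsilon|t-t'|^\gamma$, so $\Vert g\Vert_\kappa\leq\sup|g|+\epsilon$. By (\ref{eq:basic}), a smooth function of $(F,R,\sigma,b_0)$ thus differs from its value at $(\Id,\rho_0,S_0,b_0)$ by at most $C\epsilon$ in this norm. We will use this fact with the next lemma without further comment.

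\begin{lemma}\label{lem:prod}
It holds that $[gf]_E\leq C\Vert g\Vert_\kappa[f]_E$.
\end{lemma}
\textit{Proof: }Fix $s$ and $I$. Let $\Psi(t,y)$ be supported in $t\in I$, with $\int\Psi\,dt=0$ and $|\Psi(t,y)-\Psi(t',y)|\leq h^{-1-\kappa}|t-t'|^\kappa$ for $t,t'\in\mathbb R$. We first show that
\begin{equation}\label{eq:Psi}
\Big\Vert\int\Psi f\,dt\Big\Vert_E\leq Cw(I)[f]_E.
\end{equation}
Let $Q$ be the primitive of $\Psi$ in $t$ which is supported in $I$. Let $Q_n$ be its piecewise cubic Hermite interpolant on the subdivision of $I$ into $2^n$ equal parts. Then $Q_0=0$. Since Hermite interpolation reproduces affine functions,
\[
2^nh^{-1}|Q-Q_n|+|\Psi-\partial_tQ_n|\leq Ch^{-1}2^{-n\kappa}.
\]
On each interval $I'$ of this subdivision, $Q_{n+1}-Q_n$ vanishes at the endpoints together with its derivative. It is determined linearly by its value and derivative at the midpoint, which are those of $Q-Q_n$. Hence on $I'$
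\[
\partial_t(Q_{n+1}-Q_n)=c_1(y)\psi_1(t)+c_2(y)\psi_2(t),\qquad|c_i|\leq C2^{-n(1+\kappa)},
\]
where $\psi_1,\psi_2$ are atoms on $I'$ independent of $y$. Summing over $I'$ and $n$ with (\ref{eq:w}), we bound the left side of (\ref{eq:Psi}) by $C\sum_n2^{-n\kappa}(n+1)w(I)[f]_E$.

Now let $\Vert g\Vert_\kappa=1$, let $\psi$ be an atom on $I$, and let $t_I\in I$. Write
\[
g\psi=g(t_I)\psi+c\,\phi_I+\Psi,\qquad c(y)=\int(g-g(t_I))\psi\,dt.
\]
The first term contributes at most $w(I)[f]_E$, and (\ref{eq:Psi}) applies to $\Psi/C$. As $|c|\leq h^\kappa$, the second term contributes at most $Ch^\kappa\log(2/h)w(I)[f]_E$ by (\ref{eq:tele}). $\Box$

\subsection{Averages along field lines}

Given an atom $\psi$ on $I$ and $s\in[0,1]$, choose an interval $I^*\subset[0,1]$ of length $h$ containing $s$, and put
\[
\langle f\rangle(y)=\fint_{I^*}f_\psi(s',y)\,ds'.
\]
Then $\Vert\langle f\rangle\Vert_E\leq w(I)[f]_E$. Integrating in $s'$ and using (\ref{eq:el2}), we see that
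\begin{equation}\label{eq:avg}
|f|\leq1,\ |f_t|\leq a\quad\Longrightarrow\quad|\langle f_s\rangle|\leq2w(I).
\end{equation}

\begin{lemma}
Let $k_0=p_\rho(\rho_0,S_0)/\rho_0$, so that $k_0\geq C^{-1}$. We have
\begin{gather}
[V_t]_\infty\leq C,\label{eq:acc}\\
Jb_0=k_0\nabla R+O_E(1+\epsilon[\nabla R]_E),\label{eq:frozen}\\
\Vert J_\psi(s)-\langle J\rangle\Vert_E\leq C(1+\epsilon[\nabla R]_E)\,w(I).\label{eq:Josc}
\end{gather}
\end{lemma}
\textit{Proof: }By the Piola identity, the momentum equation reads
\[
\rho_0V_t=\divg\Sigma,\qquad\Sigma=\rho_0W\otimes b_0-(P+\tfrac12|W|^2)\cof F.
\]
We have $|\Sigma|\leq C$ and $|\Sigma_t|\leq Ca$, so $|\Sigma_\psi|\leq Chw(I)$. Fix $y$ and a standard nonnegative bump $\chi$ on $\bB(y,h)$, and let $\widehat V=\int\rho_0V\chi/\int\rho_0\chi$. Integration by parts gives $|(\widehat V_t)_\psi|\leq Cw(I)$. Since $\nabla V=F_t$, we have $|V(y)-\widehat V|\leq Cha$. Now (\ref{eq:el1}) yields (\ref{eq:acc}).

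Equation (\ref{eq:frozen}) follows from (\ref{eq:mom}), (\ref{eq:acc}) and $\nabla P=p_\rho\nabla R+p_S\nabla\sigma$. For (\ref{eq:Josc}), test (\ref{eq:vort}) with $\psi$ and integrate over an $s$-interval of length at most $h$. It remains to note that $|(\Omega_t)_\psi|\leq Ch^{-1}w(I)$ and $[\Gamma]_E\leq C\epsilon[\nabla R]_E$. $\Box$

\section{Proof of Theorem \ref{thm:main}}

In this section we deduce the theorem from Propositions \ref{prop:I} and \ref{prop:II}. These are proved in sections \ref{sec:I} and \ref{sec:II}, from (\ref{eq:A1})--(\ref{eq:A3}) alone.

\subsection{A logarithmic bound for the gradients}

\begin{proposition}\label{prop:grad}
Assume (\ref{eq:A1})--(\ref{eq:A3}) with $\epsilon\leq\epsilon_0$. Then
\[
\Vert(\nabla\rho,\nabla B)(1)\Vert_{L^\infty}\leq Cw_*N\log N,\qquad w_*=1+\sup_{0<h\leq1}\fint_{1-h}^1a\,dt.
\]
\end{proposition}
\textit{Proof: }Let $n=\lceil5N\rceil$, so that $e^N2^{-n/3}\leq1$. Put
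\begin{equation}\label{eq:psij}
I_j=[1-2^{-j},1],\qquad\psi_j=\phi_{I_{j+1}}-\phi_{I_j},
\end{equation}
and note that $w(I_j)\leq w_*$. We take $s=0$. By (\ref{eq:A3}), $|f(1)-f_{\phi_{I_n}}|\leq1$ for $f=\nabla R$ and $f=\nabla W$. Hence (\ref{eq:tele}) and (\ref{eq:rho}) give $|\nabla R(1)|\leq Cw_*N$. From (\ref{eq:logW}) and (\ref{eq:high}) we get
\[
|\nabla W(1)|\leq Cw_*\Big(N+\sum_{j<n}\min\{N,\,1+N^52^{-j\gamma}\}\Big)\leq Cw_*N\log N,
\]
because $N^52^{-j\gamma}\leq1$ for all but $C\log N$ values of $j$. Since $X(1,0,\cdot)$ is a diffeomorphism with $|F^{-1}|\leq2$, the result follows. $\Box$

\subsection{Completion of the proof}\label{sec:fin}

Let $U$ be as in Theorem \ref{thm:main}, and let $a=\Vert\nabla u\Vert_{L^\infty}$. In this subsection, constants may depend on all the parameters in the theorem. As $\int_0^Ta\leq T^\gamma A_*$, the transport equations for $\rho$, $b$ and $S$ give (\ref{eq:A1}) on $[0,T)$ with a controlled $K$. This fixes $\epsilon_0$. They also give $\Vert\nabla S\Vert_{L^\infty}\leq C$.

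The evolution equations in (\ref{eq:MHD}) have the form $D_tU+\sum_jA_j(\rho,B,S)\partial_jU=0$. They are symmetrized by the quadratic form
\[
\mathcal S(\dot U)=\frac{(p_\rho\dot\rho+p_S\dot S)^2}{\rho p_\rho}+\rho|\dot u|^2+|\dot B|^2+\dot S^2.
\]
The energy $\calE=\sum_{|\alpha|\leq m}\int\mathcal S(\partial^\alpha(U-U_\infty))\,dx$ is comparable to $\Vert U-U_\infty\Vert_{H^m}^2$. The standard estimate based on Moser's inequalities \cite[Chapter 2]{Majda} reads
\begin{equation}\label{eq:energy}
\calE(t)\leq\calE(t')\exp\Big(C\int_{t'}^t\Vert\nabla U\Vert_{L^\infty}\,d\tau\Big),\qquad t'\leq t.
\end{equation}
No bound on $u$ itself is needed here. Indeed, $A_j$ and $\mathcal S$ do not depend on $u$, and the commutator $[\partial^\alpha,u\cdot\nabla]$ contains only derivatives of $u$.

Choose $T_0>0$ with $\exp(T_0^\gamma A_*)\leq1+\epsilon_0$. By a finite induction, it suffices to bound $\calE$ on $[t_0,t_0+T_0]\cap[0,T)$ in terms of a bound for $\calE(t_0)$. Constants may now depend on this bound too. By (\ref{eq:energy}) and $\Vert\nabla U\Vert_{L^\infty}\leq C\calE^{1/2}$, there is a controlled $h_0\in(0,1]$ such that $\calE\leq C$ up to time $t_0+h_0$. We decrease $h_0$ so that
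\[
h_0\big(\Vert\nabla\rho(t_0)\Vert_{L^\infty}+\Vert\nabla b(t_0)\Vert_{L^\infty}+\Vert\nabla S(t_0)\Vert_{L^\infty}\big)\leq\epsilon_0,\qquad h_0^\gamma A_*\leq\epsilon_0.
\]
Let $t_0+h_0\leq t_1\leq t_0+T_0$ and $t_1<T$. The function
\[
(t,x)\mapsto U(t_1-h_0+h_0t,\,h_0x)
\]
solves (\ref{eq:MHD}). We apply section \ref{sec:lag} to it, with $t_*\leq0$ corresponding to $t_0$. Our choices give (\ref{eq:A1}) and (\ref{eq:A2}) with $\epsilon=\epsilon_0$.

We claim that (\ref{eq:A3}) holds with $N=C\mathcal N(t_1)$, where
\[
\mathcal N(t)=3+\log\Big(1+\sup_{[t_0,t]}\calE\Big).
\]
By Sobolev embedding and the equations, $\Vert U\Vert_{C^{3/2}_x}$ and $\Vert U_t\Vert_{L^\infty}$ are bounded by a polynomial in $\sup_{[t_0,t_1]}\calE$. By interpolation, so is the $C^{1/3}$ norm of $\nabla U$ in $(t,x)$. The matrices $\nabla Y$ and $\nabla\Phi^s$ solve linear ordinary differential equations whose coefficients have bounded integrals in $L^\infty$. Their $C^{1/3}$ norms therefore obey a bound of the same kind. Finally, $F_t,F_s,\nabla R,\nabla W$ are products of $F$ with $\nabla u,\nabla b,\nabla\rho,\nabla B$ evaluated at $X$. This proves the claim.

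Proposition \ref{prop:grad} now gives
\[
\Vert\nabla U(t_1)\Vert_{L^\infty}\leq C(1+a^*(t_1))\,\mathcal N(t_1)\log\mathcal N(t_1),\qquad a^*(t)=\sup_{0<h\leq t}\fint_{t-h}^ta\,d\tau.
\]
Here we used $a\leq a^*$, which holds because $a$ is continuous. Inserting this into (\ref{eq:energy}), we find
\[
\mathcal N(t)\leq C+C\int_{t_0}^t(1+a^*)\,\mathcal N\log\mathcal N\,d\tau.
\]
Denote the right side by $z(t)$. Then $(\log\log z)'\leq C(1+a^*)$. Since $q>1$, the Hardy--Littlewood maximal theorem gives $\int_0^Ta^*\leq CT^\gamma A_*$. Thus $\mathcal N\leq C$, and Theorem \ref{thm:main} is proved. $\Box$

\section{Regularity estimates I}\label{sec:I}

This section contains the estimates which do not involve $N$.

\begin{proposition}\label{prop:I}
Assume (\ref{eq:A1})--(\ref{eq:A3}) with $\epsilon\leq\epsilon_0$. Then
\begin{equation}\label{eq:U}
[\nabla R]_\calU+[F_s]_\calU+[\nabla W]_\calU+[J]_\calU\leq C.
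\end{equation}
Moreover, for every $y\in\mathbb R^3$,
\begin{gather}
[W_s(y)]\leq C|b_0(y)|,\label{eq:tension}\\
[\nabla R]_\infty\leq C,\qquad[(Jb_0)(y)]\leq C|b_0(y)|.\label{eq:rho}
\end{gather}
\end{proposition}
The three estimates are proved in turn.

\subsection{Local integral estimates}

\textit{Proof of (\ref{eq:U}): }Let $\Lambda=[\nabla R]_\calU+[F_s]_\calU$, which is finite by (\ref{eq:A3}). From (\ref{eq:J}),
\begin{equation}\label{eq:Jlin}
J=\rho_0\Curl X_s+b_0\wedge\nabla R+O_\calU(\epsilon\Lambda).
\end{equation}
Fix $\psi$, $I$, $s$ and put $g=\langle\nabla R\rangle$. Write $\simeq$ for equality up to a term of $\calU$ norm at most $C(1+\epsilon\Lambda)w(I)$. By (\ref{eq:avg}), $\langle F_s\rangle\simeq0$. Averaging (\ref{eq:Jlin}) and (\ref{eq:frozen}), we get
\[
\langle J\rangle\simeq b_0\wedge g,\qquad k_0g\simeq\langle J\rangle b_0\simeq(b_0\cdot g)b_0-|b_0|^2g.
\]
The symmetric matrix $(k_0+|b_0|^2)\Id-b_0\otimes b_0$ is bounded below by $k_0\Id$. Hence $g\simeq0$ and $\langle J\rangle\simeq0$, and (\ref{eq:Josc}) gives $J_\psi(s)\simeq0$. Returning to (\ref{eq:frozen}) and then to (\ref{eq:Jlin}), we obtain
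\[
[J]_\calU+[\nabla R]_\calU+[\Curl X_s]_\calU\leq C(1+\epsilon\Lambda).
\]
The same bound holds for $\divg X_s=\tr F_s$, because (\ref{eq:kin}) gives
\begin{equation}\label{eq:trace}
\tr(F_sF^{-1})=-R^{-1}b_0\cdot\nabla R.
\end{equation}
If $r\geq|b_0(y)|$, then $|(X_s)_\psi|\leq C|b_0|\leq Cr$ on $\bB(y,2r)$. Applying (\ref{eq:E1}) to $(X_s)_\psi$, we conclude that $\Lambda\leq C(1+\epsilon\Lambda)$. Thus $\Lambda\leq C$ for small $\epsilon_0$. The bound for $\nabla W$ follows from (\ref{eq:J}). $\Box$\\[2mm]
In sections \ref{sec:tension} and \ref{sec:camp} we work near a point $y_0$ with
\[
\ell:=|b_0(y_0)|>0.
\]
For $0<r\leq\ell$ we write $\bB_r=\bB(y_0,r)$, and we use $[\cdot]_r$ and $O_r$ for the norm $\Vert\cdot\Vert_{2,\bB_r}$. A bar denotes evaluation at $y_0$, with $t$ and $s$ left free. On $\bB_\ell$ we have $|b_0|\leq2\ell$. By (\ref{eq:U}) and H\"older's inequality,
\begin{equation}\label{eq:crude}
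[\nabla R]_r+[F_s]_r+[\nabla W]_r+[J]_r\leq C(\ell/r)^\delta.
\end{equation}

\begin{lemma}
Let $f$ be one of $R$, $X_s/\ell$, $W/\ell$. On $\bB_r$ we have
\begin{equation}\label{eq:mod}
\Vert f-\bar f\Vert_\kappa\leq C(r/\ell)^{2\delta}.
\end{equation}
\end{lemma}
\textit{Proof: }Let $\eta=(r/\ell)^{1-\delta}$ and $y\in\bB_r$. Morrey's inequality for $f_\psi$ on $\bB_\ell$, together with (\ref{eq:U}) and $\ell\leq K$, gives $[f(y)-\bar f]\leq C\eta$. Also $|f_t|\leq Ca$, so $f$ is bounded in $C^\gamma$ with respect to $t$. By (\ref{eq:tele}) and (\ref{eq:w}), for every $n\geq0$,
\[
|f(y)-\bar f|\leq C\eta2^{n/q}+C2^{-n\gamma}.
\]
Taking $2^{-n}$ comparable to $\eta$, we get $|f(y)-\bar f|\leq C\eta^\gamma$. Interpolation with the $C^\gamma$ bound gives $\Vert f-\bar f\Vert_\kappa\leq C\eta^{\gamma/2}$. Finally, $(1-\delta)\gamma/2\geq2\delta$. $\Box$

\subsection{Estimate of the magnetic tension}\label{sec:tension}

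\textit{Proof of (\ref{eq:tension}): }At a zero of $b_0$ we have $W_s=0$ by (\ref{eq:kin}). So let $y_0$ and $\ell>0$ be as above. Fix $s$ and an atom $\psi$ on $I$. Take a radial $\chi\in C_c^\infty(\bB(0,\frac12))$ of integral one, and define
\[
\calT^r(t)=r^{-3}\int(B\cdot\nabla B)(t,x)\,\chi\Big(\frac{x-\bar X}r\Big)\,dx,\qquad0<r\leq\ell.
\]
As $r\to0$, this converges uniformly to $\bar R\,\overline{W_s}$. We repeatedly change variables by $x=X(t,s,y)$, and we write $z=(X-\bar X)/r$. Any smooth function of $z$ supported in $|z|<\frac12$ is supported in $y\in\bB_r$, and its $t$-derivative is bounded by $Ca$.

First let $r=h\ell$. Since $\divg B=0$,
\[
\calT^r=-r^{-4}\int W\,(W\cdot\nabla\chi(z))\det F\,dy.
\]
By (\ref{eq:basic}), $|\calT^r|\leq C\ell^2/r$ and $|\calT^r_t|\leq Ca\ell^2/r$. Hence (\ref{eq:el2}) gives
\begin{equation}\label{eq:top}
|(\calT^{h\ell})_\psi|\leq C\ell w(I).
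\end{equation}

Next let $r=\tau\ell$, where $\tau\leq h$ is a power of $\frac12$. The function $8\chi(2\,\cdot)-\chi$ is radial with integral zero, so it equals $\Delta\zeta$ for some $\zeta\in C_c^\infty(\bB(0,\frac12))$. For a unit vector $\mathbf e$ we have
\[
\mathbf e\Delta\zeta=\nabla\zeta_1+\curl\zeta_2,\qquad\zeta_1=\mathbf e\cdot\nabla\zeta,\quad\zeta_2=-\curl(\zeta\mathbf e).
\]
Accordingly, $\mathbf e\cdot(\calT^{r/2}-\calT^r)=\mathcal I_1+\mathcal I_2$.

In $\mathcal I_1$ we may subtract the divergence free field $\bar W\cdot\nabla B$ from $B\cdot\nabla B$. Thus
\[
\mathcal I_1=r^{-3}\int\big((\nabla W)F^{-1}(W-\bar W)\big)\cdot\nabla\zeta_1(z)\det F\,dy,
\]
and (\ref{eq:crude}), (\ref{eq:mod}) give $[\mathcal I_1]\leq C\ell\tau^\delta$.

In $\mathcal I_2$ we may subtract the gradient $\frac12\nabla|B|^2$. By (\ref{eq:mom}),
\[
\mathcal I_2=r^{-3}\int Jb_0\cdot RZ\,dy,\qquad Z=(\det F)F^{-1}(\curl\zeta_2)(z).
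\]
Since pull back commutes with exterior differentiation, $Z=r\curl\Theta$ in distributions, where $\Theta=F^T\zeta_2(z)$. Both $\bar RZ$ and $\bar R\Theta$ are bounded, with $t$-derivatives bounded by $Ca$. Let $\widetilde Z$ and $\widetilde\Theta$ be their piecewise linear interpolants in $t$ on the grid of mesh $\tau$. These are bounded in $C^\gamma$ with respect to $t$, and
\[
\widetilde Z=r\curl\widetilde\Theta,\qquad|\widetilde\Theta_t|\leq C\tau^{\gamma-1},\qquad|\bar RZ-\widetilde Z|\leq C\tau^\gamma.
\]
By interpolation and (\ref{eq:mod}), $\Vert RZ-\widetilde Z\Vert_\kappa\leq C\tau^{2\delta}$. In view of (\ref{eq:crude}), replacing $RZ$ by $\widetilde Z$ changes $(\mathcal I_2)_\psi$ by at most $C\ell\tau^\delta w(I)$.

For the remaining term we test (\ref{eq:vort}) with $\psi\widetilde\Theta$. This is justified by mollification, since $\psi\widetilde\Theta$ is Lipschitz in $t$ and has a continuous curl. Identifying $\Omega$ and $\Gamma$ with their axial vectors, we get
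\[
r^{-3}\iint\psi\,Jb_0\cdot\widetilde Z\,dy\,dt=r^{-2}\iint\Big(\psi\,\Gamma\cdot\widetilde\Theta-\Omega\cdot(\psi\widetilde\Theta)_t\Big)\,dy\,dt.
\]
By (\ref{eq:crude}) and $|\Omega|\leq Ca$, the right side is at most $Cr(\tau^{-\delta}+h^{-1}+\tau^{\gamma-1})w(I)$ in absolute value. Altogether,
\[
|(\calT^{r/2}-\calT^r)_\psi|\leq C\ell\Big(\tau^\delta+\frac\tau h\Big)w(I).
\]
Summing over $\tau\leq h$ and adding (\ref{eq:top}), we find $[\bar R\,\overline{W_s}]\leq C\ell$. Multiplication by $\bar R^{-1}$ finishes the proof. $\Box$

\subsection{Estimates of the density and the Lorentz force}

\textit{Proof of (\ref{eq:rho}): }Let $\Lambda=[\nabla R]_\infty<\infty$. Fix $y$, $\psi$, $I$, $s$, and put $\ell=|b_0(y)|\geq0$ and $g=\langle\nabla R\rangle(y)$. We average (\ref{eq:Lor}) at $y$. Its first term is controlled by (\ref{eq:tension}), and its second by (\ref{eq:avg}) and (\ref{eq:basic}). In its third term, $|X_s(y)|^2$ differs from $\ell^2$ by at most $C\epsilon\ell^2$ in $C^\kappa$. Therefore
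\[
|\langle J\rangle b_0+\ell^2g|\leq C\ell(1+\epsilon\Lambda)w(I).
\]
Comparing with the average of (\ref{eq:frozen}), we obtain $(k_0+\ell^2)|g|\leq C(1+\epsilon\Lambda)w(I)$. Together with (\ref{eq:Josc}), this gives
\[
|J_\psi(s,y)b_0(y)|\leq C\ell(1+\epsilon\Lambda)w(I).
\]
Now (\ref{eq:frozen}) yields $\Lambda\leq C(1+\epsilon\Lambda)$, and both estimates follow. $\Box$

\section{Regularity estimates II}\label{sec:II}

We now estimate the full gradient of the magnetic field.

\begin{proposition}\label{prop:II}
Assume (\ref{eq:A1})--(\ref{eq:A3}) with $\epsilon\leq\epsilon_0$. Then
\begin{equation}\label{eq:logW}
[F_s]_\infty+[\nabla W]_\infty\leq CN.
\end{equation}
Moreover, with $I_j,\psi_j$ as in (\ref{eq:psij}) and $0\leq j<\lceil5N\rceil$, we have at $s=0$
\begin{equation}\label{eq:high}
\Vert(\nabla W)_{\psi_j}\Vert_{L^\infty}\leq C(1+N^52^{-j\gamma})\,w(I_j).
\end{equation}
\end{proposition}

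\subsection{A Campanato iteration}\label{sec:camp}

Let $y_0$, $\ell>0$ and $r\leq\ell$ be as in section \ref{sec:I}. Define
\[
A^r=\fint_{\bB_r}F\,dy,\qquad H^r=(A^r)^{-1}F,\qquad M^r=A^r_s(A^r)^{-1},\qquad\mathfrak e(r)=[H^r_s]_r.
\]
We drop $r$ from the notation when it is fixed. The matrices $A^{\pm1},H^{\pm1}$ are within $C\epsilon$ of $\Id$, and their $t$-derivatives are bounded by $Ca$. The field $H_s$ is the gradient of $(A^{-1}X)_s$, and it has mean zero on $\bB_r$. The matrix $M$ can be large when $r$ is small, so it is essential that it does not appear in the next estimate.

\begin{lemma}\label{lem:H}
We have $[H_s-H_s^T]_r+[\tr H_s]_r\leq C(1+\epsilon\mathfrak e)$.
\end{lemma}
\textit{Proof: }Insert $F_s=MF+AH_s$ into (\ref{eq:J}) and use $[\nabla R]_\infty\leq C$. This gives
\begin{equation}\label{eq:Jsplit}
J=RF^T(M-M^T)F+\bar\rho_0(H_s-H_s^T)+O_r(1+\epsilon\mathfrak e).
\end{equation}
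Let $\mu(t,s)$ be the axial vector of $M-M^T$. By (\ref{eq:crude}), $[\mu]\leq C(\ell/r)^\delta$. By the identity $F^T(F\xi\times F\eta)=(\det F)\,\xi\times\eta$, the first term on the right of (\ref{eq:Jsplit}) has axial vector $\rho_0F^{-1}\mu$. We show that this vector is independent of $y$ up to $O_r(1+\epsilon\mathfrak e)$.

Let $\mathbf n=\overline{X_s}/\ell$, so that $\frac12\leq|\mathbf n|\leq\frac32$ and $|\mathbf n_t|\leq Ca$. Decompose
\[
\mu=\lambda\mathbf n+\mu',\qquad\lambda=\frac{\mu\cdot\mathbf n}{|\mathbf n|^2},\qquad\mu'=\frac{\mathbf n\times(\mu\times\mathbf n)}{|\mathbf n|^2}.
\]
Then $[\lambda]\leq C(\ell/r)^\delta$. Applying (\ref{eq:Jsplit}) to $b_0/\ell$ and using (\ref{eq:rho}), we find
\[
RF^T(\mu\times X_s/\ell)=O_r(1+\mathfrak e).
\]
By (\ref{eq:mod}), $\mu\times(X_s/\ell-\mathbf n)=O_r(1)$. Hence $[\mu\times\mathbf n]\leq C(1+\mathfrak e)$, and so $[\mu']\leq C(1+\mathfrak e)$. Since $F^{-1}X_s=b_0$, we can write
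\[
\begin{aligned}
\rho_0F^{-1}\mu-\bar\rho_0\Big(\lambda\frac{\bar b_0}\ell+\mu'\Big)={}&\lambda\,\frac{\rho_0b_0-\bar\rho_0\bar b_0}\ell+\lambda\rho_0F^{-1}\Big(\mathbf n-\frac{X_s}\ell\Big)\\
&+(\rho_0F^{-1}-\bar\rho_0\Id)\mu'.
\end{aligned}
\]
On the right, the coefficients of $\lambda$ have $\Vert\cdot\Vert_\kappa$ norm at most $C(r/\ell)^{2\delta}$, by (\ref{eq:A2}) and (\ref{eq:mod}). The coefficient of $\mu'$ has norm at most $C\epsilon$. So the right side is $O_r(1+\epsilon\mathfrak e)$, as claimed.

Let $J^\circ=J-\fint_{\bB_r}J$. Subtracting means in (\ref{eq:Jsplit}), we arrive at
\begin{equation}\label{eq:Jcirc}
J^\circ=\bar\rho_0(H_s-H_s^T)+O_r(1+\epsilon\mathfrak e).
\end{equation}
By (\ref{eq:avg}), $|\langle H_s\rangle|\leq Cw(I)$, so $\Vert\langle J^\circ\rangle\Vert_{2,\bB_r}\leq C(1+\epsilon\mathfrak e)w(I)$. By (\ref{eq:Josc}) and (\ref{eq:rho}), $|J^\circ_\psi(s)-\langle J^\circ\rangle|\leq Cw(I)$. Thus $J^\circ=O_r(1+\epsilon\mathfrak e)$, and (\ref{eq:Jcirc}) gives the bound for $H_s-H_s^T$.

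Finally, (\ref{eq:trace}) gives $\tr(H_sH^{-1})=-R^{-1}b_0\cdot\nabla R-\tr M$. Hence $\tr H_s=-\tr M+O_r(1+\epsilon\mathfrak e)$, and subtracting means removes $\tr M$. $\Box$\\[2mm]
\textit{Proof of (\ref{eq:logW}): }Let $0<\theta\leq\frac12$ and $G=\fint_{\bB_{\theta r}}H^r\,dy$. Then $\Vert G^{\pm1}\Vert_\kappa\leq C$ and $[G_s]\leq\theta^{-3/2}\mathfrak e(r)$. We apply (\ref{eq:E2}) to the gradient field $(H^r_s)_\psi$ and use Lemma \ref{lem:H}. This gives
\[
[H^r_s-G_s]_{\theta r}\leq C\theta\,\mathfrak e(r)+C\theta^{-3/2}(1+\epsilon\mathfrak e(r)).
\]
Since $A^{\theta r}=A^rG$ and $H^{\theta r}=G^{-1}H^r$, we have
\begin{gather}
H^{\theta r}_s=G^{-1}(H^r_s-G_s)+G^{-1}G_s(\Id-H^{\theta r}),\label{eq:Hstep}\\
M^{\theta r}=M^r+A^rG_sG^{-1}(A^r)^{-1}.\label{eq:Mstep}
\end{gather}
It follows from (\ref{eq:Hstep}) that, with $C$ independent of $\theta$,
\[
\mathfrak e(\theta r)\leq C(\theta+\epsilon\theta^{-3/2})\mathfrak e(r)+C\theta^{-3/2}.
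\]
We fix $\theta$, and then $\epsilon_0$, so that the coefficient of $\mathfrak e(r)$ is at most $\frac12$. By (\ref{eq:crude}), $\mathfrak e(\ell)+[M^\ell]\leq C$. Hence $\mathfrak e(\theta^k\ell)\leq C$ for all $k\geq0$. For $r=\theta^k\ell$, summing (\ref{eq:Mstep}) gives $[M^r]\leq C(k+1)$, and so $[A^r_s]\leq C(k+1)$. By (\ref{eq:A3}), $|A^r_s-F_s(y_0)|\leq e^Nr^{1/3}$, which is at most $1$ for some $k\leq CN$. Thus $[F_s(y_0)]\leq CN$.

If $b_0(y_0)=0$, then every ball centered at $y_0$ is admissible in the definition of $\calU$, and (\ref{eq:U}) gives $[F_s(y_0)]\leq C$ by continuity. The bound for $\nabla W$ follows from (\ref{eq:J}) and (\ref{eq:rho}). $\Box$

\subsection{Short time scales}\label{sec:high}

Let $n=\lceil5N\rceil$, $j<n$, $I=I_j$, $h=2^{-j}$ and $\psi=\psi_j$. Both $\psi$ and $h^2\psi''$ are bounded multiples of atoms on $I$. Put $X^*=X(1,0,\cdot)$ and $F^*=\nabla X^*$.

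\begin{lemma}
We have
\begin{equation}\label{eq:rough}
\sup_{I\times[0,h]\times\mathbb R^3}|F-F^*|\leq CNh^\gamma,\qquad\fint_I\sup_{s,y}|\nabla W|\,dt\leq CN^3w(I).
\end{equation}
\end{lemma}
\textit{Proof: }For $t\in I$, (\ref{eq:basic}) gives $|F(t,s)-F_{\phi_I}(s)|\leq Ch^\gamma$. By (\ref{eq:tele}), (\ref{eq:w}) and (\ref{eq:logW}), $|(F_s)_{\phi_I}|\leq CNh^{-1/q}$. Integrating over $s\in[0,h]$, we obtain the first bound.

If $t$ lies in a dyadic interval $I'$ of length $2^{-n}$, then (\ref{eq:A3}), (\ref{eq:tele}) and (\ref{eq:logW}) give $|\nabla W(t)|\leq CN^2w(I')$. The second bound now follows from (\ref{eq:w}). $\Box$\\[2mm]
\textit{Proof of (\ref{eq:high}): }We average over $I^*=[0,h]$. By (\ref{eq:kin}) and (\ref{eq:J}),
\[
\nabla W=(RF)_s-(b_0\cdot\nabla R)F+X_s\otimes\nabla R.
\]
Hence (\ref{eq:avg}) and (\ref{eq:rho}) give $|\langle\nabla W\rangle|\leq Cw(I)$. It remains to bound $\nabla W_\psi(s)-\nabla W_\psi(0)$ for each $s\in[0,h]$. Define
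\[
v=W_\psi(s)-W_\psi(0)-\int_0^s(V_t)_\psi\,ds'.
\]
By (\ref{eq:el2}) and (\ref{eq:acc}), $|v|\leq Chw(I)$. Integration by parts in $t$ gives
\begin{equation}\label{eq:gradv}
\nabla v=\int\psi\,\nabla W\,dt\,\Big|_{s'=0}^{s'=s}+\int_0^s\!\!\int\psi'F_t\,dt\,ds'.
\end{equation}
The last term is bounded by $Cw(I)$, so it suffices to estimate $\nabla v$.

Let $\tilde v=v\circ(X^*)^{-1}$. Its curl and divergence are given by
\[
\begin{gathered}
(F^*)^T(\Curl\tilde v)(X^*)F^*=(F^*)^T\nabla v-(\nabla v)^TF^*,\\
(\divg\tilde v)(X^*)=\tr\big(\nabla v\,(F^*)^{-1}\big).
\end{gathered}
\]
Insert (\ref{eq:gradv}) on the right, and replace $F^*$ by $F$ under the integral signs. By (\ref{eq:rough}), the error is at most $CN^4h^\gamma w(I)$. After the replacement, the first expression becomes
\[
J_\psi(s)-J_\psi(0)+\int_0^s\!\!\int\psi'\Omega\,dt\,ds'=\int_0^s\Gamma_\psi\,ds',
\]
by (\ref{eq:vort}). This is bounded by $Chw(I)$, in view of (\ref{eq:rho}). In the second expression we use $\tr(\nabla W\,F^{-1})=(\divg B)(t,X)=0$ and $\tr(F_tF^{-1})=-(\log R)_t$. After one more integration by parts, it becomes
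\[
\varphi=\int_0^s\!\!\int\psi''\log R\,dt\,ds'.
\]
Since $[\nabla\log R]_\infty\leq C$ by (\ref{eq:rho}), we have $|\nabla\varphi|\leq Ch^{-1}w(I)$.

We have shown that $(\divg\tilde v,\Curl\tilde v)=f_1+f_2$, where
\[
\Vert\nabla f_1\Vert_{L^\infty}\leq Ch^{-1}w(I),\qquad\Vert f_2\Vert_{L^\infty}\leq CN^4h^\gamma w(I).
\]
Also, (\ref{eq:gradv}) and (\ref{eq:A3}) give $\Vert\nabla\tilde v\Vert_{C^{1/3}}\leq Ce^{2N}$. From (\ref{eq:E3}) we conclude that $\Vert\nabla\tilde v\Vert_{L^\infty}\leq C(1+N^5h^\gamma)w(I)$, which proves (\ref{eq:high}). $\Box$

\appendix

\section{Elliptic estimates}

The following div-curl estimates are standard; compare \cite{Giaq} and \cite[Chapter 2]{BCD}. We include short proofs. Write $\mathsf Lv=(\divg v,\Curl v)$, and recall that
\begin{equation}\label{eq:Lap}
\Delta v=\nabla\divg v+\divg\Curl v.
\end{equation}

\begin{lemma}
Let $v$ be a $C^1$ vector field on $\mathbb R^3$, and let $\bB_r$ denote concentric balls.\\
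(i) For $1<\nu<\infty$,
\begin{equation}\label{eq:E1}
\Vert\nabla v\Vert_{\nu,\bB_r}\leq C(\nu)\big(\Vert\mathsf Lv\Vert_{\nu,\bB_{2r}}+r^{-1}\Vert v\Vert_{L^\infty(\bB_{2r})}\big).
\end{equation}
(ii) For $0<\theta\leq\frac12$,
\begin{equation}\label{eq:E2}
\Big\Vert\nabla v-\fint_{\bB_{\theta r}}\nabla v\Big\Vert_{2,\bB_{\theta r}}\leq C\theta\Vert\nabla v\Vert_{2,\bB_r}+C\theta^{-3/2}\Vert\mathsf Lv\Vert_{2,\bB_r}.
\end{equation}
(iii) Suppose that $v$ is bounded, $\mathsf Lv=f_1+f_2$, and $\Vert\nabla v\Vert_{C^{1/3}}\leq e^{N'}$ with $N'\geq1$. Then for $0<h\leq1$,
\begin{equation}\label{eq:E3}
\Vert\nabla v\Vert_{L^\infty}\leq C\big(1+h^{-1}\Vert v\Vert_{L^\infty}+h\Vert\nabla f_1\Vert_{L^\infty}+N'\Vert f_2\Vert_{L^\infty}\big).
\end{equation}
\end{lemma}
\textit{Proof: }(i) Apply (\ref{eq:Lap}) and the Calder\'on--Zygmund inequality to $\chi v$, where $\chi$ is a cutoff which equals $1$ on $\bB_r$ and is supported in $\bB_{2r}$.\\
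(ii) Write $v=v_1+v_2$ on $\bB_r$, with $v_1$ harmonic and $v_2\in H^1_0(\bB_r)$. Testing (\ref{eq:Lap}) with $v_2$ gives $\Vert\nabla v_2\Vert_{2,\bB_r}\leq C\Vert\mathsf Lv\Vert_{2,\bB_r}$. Interior estimates for harmonic functions give $r|\nabla^2v_1|\leq C\Vert\nabla v\Vert_{2,\bB_r}$ on $\bB_{r/2}$. These two bounds imply (\ref{eq:E2}).\\
(iii) Use a Littlewood--Paley decomposition. The frequencies $2^k\leq h^{-1}$ contribute at most $Ch^{-1}\Vert v\Vert_{L^\infty}$ to $\nabla v$. By (\ref{eq:Lap}) and Bernstein's inequality, each higher dyadic block of $\nabla v$ is bounded by
\[
C\min\big\{2^{-k}\Vert\nabla f_1\Vert_{L^\infty}+\Vert f_2\Vert_{L^\infty},\ 2^{-k/3}e^{N'}\big\}.
\]
Sum the first bound over $k\leq5N'$ and the second over $k>5N'$. $\Box$

\end{document}
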